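# Surrogate Losses and the Price of Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classification with bandit feedback, the learner guesses one of $K$ labels for each example and is told only whether the guess was right. This work asks how many examples are needed to come within $\varepsilon$ of the best classifier in a class of Natarajan dimension $d$. We show that, up to logarithmic factors, the standard noise-dependent rates for fully labeled data remain achievable at an additive cost of $dK/\varepsilon$. In particular, $\tilde O(d\nu/\varepsilon^2+dK/\varepsilon)$ examples suffice when the best error rate is $\nu$, and $\tilde O(d\varepsilon^{\alpha-2}+dK/\varepsilon)$ suffice under the Mammen–Tsybakov condition. Both bounds are minimax optimal up to logarithmic factors. A single proper algorithm attains them, without knowing the noise parameters, using only an empirical risk minimization oracle. It also attains the optimal worst-case rate for contextual bandits with sparse rewards. The algorithm builds its exploration policy by reducing a convex surrogate risk on nested regions of the instance space and splicing the results.

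## 1. Introduction

In many classification problems the correct label is never shown to the learner. A system proposes an answer, and a user or verifier accepts or rejects it. A basic question is how much this restriction costs. With $K$ labels, guessing uniformly yields one labeled example in every $K$ rounds, so the sample complexity grows by a factor of at most about $K$. For large $K$, one would like to know when this factor can be avoided, and whether avoiding it is computationally feasible.

Recent work answers the first question for the worst case over noise. For a finite class $\Pi$, Erez et al. [6] showed that $\tilde O((\varepsilon^{-2}+K/\varepsilon)\ln|\Pi|)$ examples suffice. However, the rate $\varepsilon^{-2}$ is often pessimistic. With fully labeled data it improves to $\nu\varepsilon^{-2}$ when the best classifier has error rate $\nu\ge\varepsilon$, and to $\varepsilon^{\alpha-2}$ under the usual low-noise condition. The available ways of obtaining these faster rates from bandit feedback bring back the factor $K$. There is also a computational gap. The known methods that avoid this factor using only an empirical risk minimization (ERM) oracle pay an additive polynomial in $K$ of high degree [7, 8].

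This leaves two problems which, to our knowledge, were open. What is the sample complexity of bandit classification as a function of the noise? Can the optimal rate be attained with an ERM oracle? In this work we settle both, up to logarithmic factors. The factor $K$ never has to multiply the noise-dependent term, and an oracle-efficient algorithm achieves this at all noise levels at once.

Our approach adapts an idea of Hanneke and Yang [11] from active learning. They observed that when a surrogate loss is only a means to another end, optimizing it over the whole space can be wasteful. Their method drops each point once the decision there is settled, continues on the remaining region, and is analyzed through functions spliced across regions. In our setting, the decision at a point is how to divide the guesses among the labels. We make this decision with a committee of classifiers, chosen to reduce a logarithmic surrogate risk. A point is settled if the committee casts few dissenting votes there. On the remaining points we discard the committee and fit a new one. The spliced exploration policy estimates every classifier's advantage over the current one with variance nearly proportional to the distance between the two, just as labeled data would.

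### 1.1. Related Work

Daniely et al. [4] studied bandit classification in the PAC model and obtained bounds with the multiplicative factor $K$. Erez, Cohen, Koren, Mansour and Moran [7] removed it from the leading term, with an oracle-efficient method using $O((K^9+\varepsilon^{-2})\ln(|\Pi|/\delta))$ examples. Erez and Koren [8] lowered the degree of the polynomial and treated sparse rewards. We take from [7] the plan of fitting an exploration policy with a logarithmic objective and then applying importance-weighted ERM.

The closest result is that of Erez et al. [6]. For rewards with $\|r\|_1\le s$, they prove the bound $\tilde O((s/\varepsilon^2+K/\varepsilon)\ln(|\Pi|/\delta))$, and they extend it to Natarajan classes and semi-bandits. We know of no implementation of their methods with polynomially many ERM calls. In their worst-case regime our contribution is computational. Under low noise we also improve the rate by a polynomial factor. Hanneke, Meng, Moran and Shaeiri [10] determine the sample complexity in the realizable case, whereas we allow arbitrary label noise.

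For general contextual bandits, Dudík et al. [5] and Agarwal et al. [1] construct low-variance exploration policies from an oracle. Our greedy step resembles the coordinate update of [1]. Li et al. [13] give gap-dependent PAC bounds whose variance terms do not exploit sparsity. Oracle-efficient small-loss regret was obtained recently in [18]; converting that guarantee to our setting gives the leading term $K\nu\ln|\Pi|/\varepsilon^2$.

Several other ingredients have precedents. The fast rates for labeled data and their proof by localization are due to [12, 14, 15, 19], among others. Hanneke [9] isolates regions of high disagreement in agnostic active learning, and Cohen et al. [3] build short label lists from adaptively chosen classifiers. Comparing marginal gain with a price is the greedy rule for set cover [2], and our surrogate is the harmonic score of proportional approval voting. We believe the new elements are the use of nested regions to localize the variance (Theorem 8) and the argument that controls overfitting in the greedy rule (Lemma 7).

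## 2. Definitions

Let $\mathcal X$ be a measurable space and $[K]=\{1,\dots,K\}$, with $K\ge2$. A *policy* is a function $\pi:\mathcal X\to[K]$, and $\Pi$ is a given class of policies. We assume that all events and functions below are measurable.

Let $(X_t,r_t)$, $t=1,\dots,n$, be independent copies of a pair $(X,r)$ with values in $\mathcal X\times[0,1]^K$. In round $t$, the learner sees $X_t$, chooses $A_t\in[K]$, and observes only $r_t(A_t)$. After at most $n$ rounds it returns a policy $\hat\pi$.

Write $R(\pi)=\mathbb E[r(\pi(X))]$. We suppose $R$ has a maximizer $\pi^\star$ in $\Pi$, and define

$$
\Delta(\pi)=R(\pi^\star)-R(\pi),\qquad D(\pi,\pi')=\mathbb E\big[\|r\|_2^2\,\mathbb 1\{\pi(X)\ne\pi'(X)\}\big].
$$

Note that $D$ is a pseudometric. *Classification* is the case $r(a)=\mathbb 1\{Y=a\}$ for a random label $Y$. There, $1-R(\pi)$ is the error rate and $D(\pi,\pi')$ is the probability of disagreement.

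### 2.1. Complexity and Computation

Let $G$ be a known upper bound on the number of distinct restrictions of $\Pi$ to any $2n$ points. For finite $\Pi$ we may take $G=|\Pi|$. If $\Pi$ has Natarajan dimension $d$, we may take $G=(2n)^dK^{2d}$ [17]. Fix $\delta\in(0,1)$, and let

$$
\Lambda=\lceil\log_2(Kn)\rceil,\qquad \Gamma=\ln(480\Lambda^3G/\delta).
$$

Thus $\Gamma=O(\ln(|\Pi|\Lambda/\delta))$ in the first case, and $\Gamma=O(d\Lambda+\ln(1/\delta))$ in the second. We write $f\lesssim g$ for $f\le cg$ with a universal constant $c$. The notation $\tilde O$ also hides logarithmic factors.

An *ERM oracle* takes examples $(x_i,a_i)$ with weights $z_i\ge0$, and returns a $\pi\in\Pi$ maximizing $\sum_i z_i\mathbb 1\{\pi(x_i)=a_i\}$. Our algorithm accesses $\Pi$ only by calling this oracle and evaluating the policies it returns.

### 2.2. Exploration Policies

An *exploration policy* $p$ gives a distribution $p(x,\cdot)$ on $[K]$ for each $x$. If $p>0$ and $A\sim p(X,\cdot)$, then for policies $\pi$ and $b$, the variable

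$$
W_\pi=\frac{r(A)}{p(X,A)}\big(\mathbb 1\{\pi(X)=A\}-\mathbb 1\{b(X)=A\}\big)
$$

has mean $R(\pi)-R(b)$ and second moment

$$
\mathbb E W_\pi^2=\mathbb E\left[\mathbb 1\{\pi(X)\neq b(X)\}\left(\frac{r(\pi(X))^2}{p(X,\pi(X))}+\frac{r(b(X))^2}{p(X,b(X))}\right)\right].\tag{1}
$$

For $f:\mathcal X\times[K]\to[0,\infty)$, define

$$
\mu(f)=\mathbb E\sum_{a}r(a)^2f(X,a).
$$

We regard functions of $x$ as functions of $(x,a)$, and write $\mu(\mathcal U)=\mu(\mathbb 1_{\mathcal U})$ for $\mathcal U\subseteq\mathcal X$. In particular, $\mu(\mathcal X)\le K$. A *uniform batch* consists of $m$ new rounds in which $A_t$ is uniform on $[K]$. It gives the unbiased estimate

$$
\hat\mu(f)=\frac Km\sum_t r_t(A_t)^2f(X_t,A_t).
$$

## 3. Methods Based on Global Exploration

### 3.1. Uniform Exploration

If $r$ were fully observed, the difference $r(\pi(X))-r(b(X))$ would have second moment at most $D(\pi,b)$. The usual fast rates rest on this inequality. For uniform $p$, (1) gives only $KD(\pi,b)$, which multiplies each of those rates by $K$. Our aim is to find a $p$ that nearly restores the first inequality, for all $\pi\in\Pi$ together.

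### 3.2. A Negative Result for the Global Surrogate Risk

In classification, a natural choice is the mixture $Q$ of policies minimizing the surrogate risk $-\mathbb E\ln Q(X,Y)$, where $Q(x,a)$ is the total weight of the policies predicting $a$ at $x$. First-order optimality gives $\mathbb E[\mathbb 1\{\pi(X)=Y\}/Q(X,Y)]\le1$ for every $\pi$. This suffices for the rate $\varepsilon^{-2}$. However, even the exact minimizer can lose a factor of order $K$ when comparing nearby policies.

To see this, let $K\ge3$ and $\mathcal X=\{x_0,x_1\}$, where $x_1$ has probability $q=1/K$. At $x_0$ the label is uniform on $[K]$. At $x_1$ it is $2$ with probability $\eta\in(1/2,1)$, and $3$ otherwise. Writing a policy as its pair of values, let $\Pi$ consist of $g=(1,2)$, $g'=(1,3)$, and $(j,1)$ for $j=2,\dots,K$. The two best policies are $g$ and $g'$, and $D(g,g')=q$.

Write $Q(g)=uy$ and $Q(g')=u(1-y)$. The negative surrogate risk is then

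$$
\Big(\frac{1-q}K+q\Big)\ln u+\frac{1-q}{K}\sum_{j\ge2}\ln Q((j,1))+q\big(\eta\ln y+(1-\eta)\ln(1-y)\big).
$$

Its maximizer has $u=(1-q)/K+q\le2/K$. Hence labels $2$ and $3$ each have probability at most $2/K$ at $x_1$, even after mixing with the uniform policy. By (1), the comparison of $g$ with $g'$ has second moment at least $(K/2)D(g,g')$. The mixture is fitted mostly to $x_0$, and this dictates its behavior at the only point that distinguishes the best two policies.

## 4. Focused Use of the Surrogate Loss

We therefore allow different committees on different regions. For an integer number of votes $v\ge0$, define the surrogate loss and its decrement by

$$
\ell(v)=\sum_{v<k\le K}\frac1k,\qquad w(v)=\ell(v)-\ell(v+1)=\frac{\mathbb 1\{v<K\}}{v+1}.
$$

The loss $\ell$ is a discrete, truncated logarithmic loss. It is convex and nonincreasing, with $0\le\ell\le1+\ln K\le\Lambda$.

Given a region $\mathcal U\subseteq\mathcal X$ and a policy $b$, each $\pi$ casts a vote only where it dissents from $b$ within $\mathcal U$:

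$$
e_\pi(x,a)=\mathbb 1\{x\in\mathcal U,\ \pi(x)=a\ne b(x)\},\qquad \bar e_\pi(x)=\sum_a e_\pi(x,a).
$$

The batch sizes $m,m'$ and the parameters $\xi,\tau$ are specified in Section 6.2.

> **Subroutine** $\mathrm{Committee}(\mathcal U,b)$
>
> 0. Draw a uniform batch $\hat\mu_0$. Define the price $\varphi(\pi)=\tau+\hat\mu_0(\bar e_\pi)/K$, and set $v\leftarrow0$.
> 1. For $j=1,\dots,\Lambda$:
>    - Draw a new uniform batch $\hat\mu_j$.
>    - While some $\pi\in\Pi$ has $\hat\mu_j(e_\pi w(v))>(1+\xi)^{3j}\varphi(\pi)$, set $v\leftarrow v+e_\pi$.
> 2. Return the function $v$.

> **Algorithm 1**
>
> Start from any $b\in\Pi$. Perform the following phase $\Lambda$ times, and then return $\hat\pi=b$.
>
> 1. Set $\mathcal U_1=\mathcal X$.
> 2. For $i=1,\dots,\Lambda$, let $v_i=\mathrm{Committee}(\mathcal U_i,b)$ and $\mathcal U_{i+1}=\{x\in\mathcal U_i:\sum_a v_i(x,a)>8K\Lambda\}$.
> 3. Splice: let $\bar v=v_i$ on $\mathcal U_i\setminus\mathcal U_{i+1}$ for each $i\le\Lambda$, and let $\bar v=0$ on $\mathcal U_{\Lambda+1}$.
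> 4. For $a\ne b(x)$, set $p(x,a)=\dfrac1{3K}+\dfrac{\bar v(x,a)}{24K\Lambda}$. Give the remaining probability to $b(x)$.
> 5. Play $p$ for $m'$ rounds. Replace $b$ by a $\pi\in\Pi$ maximizing $\sum_t r_t(A_t)\mathbb 1\{\pi(X_t)=A_t\}/p(X_t,A_t)$ over these rounds.

Since $\sum_a\bar v(x,a)\le8K\Lambda$, the policy $p$ is always well defined, and $p(x,b(x))\ge1/3$.

We now outline the analysis. The quantity $\mu(e_\pi w(v))$ has two meanings. It is the decrease in the surrogate risk $\mu(\ell(v))$ caused by adding $\pi$ to the committee. Up to truncation, it is also proportional to the main term of (1) when labels are sampled in proportion to $v+1$. So once no policy is worth its price, every policy has variance nearly proportional to its distance from $b$.

The obstacle is that we can afford this sampling only where the total vote is at most about $K\Lambda$. The prices keep the total vote this small on average, but not at every point. We keep the committee where the total is small, and start again on the rest. Markov's inequality shows that the rest has at most half the mass, so $\Lambda$ repetitions suffice.

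A second obstacle is that the committee may have far too many members for a uniform bound over all committees to be useful. We show instead that the total price paid in each batch is at most half of that paid in the previous one. The last batch therefore adds no member, and serves as an independent test of the committee.

## 5. Main Results

We first state the consequences of our analysis under familiar conditions. They are derived in Section 7 from the general results of Section 6. Throughout, $c$ is a universal constant and $\varepsilon\in(0,1)$. In each case Algorithm 1 uses at most $n$ rounds and $n$ oracle calls, and returns a member of $\Pi$. It is given none of $\varepsilon,s,\nu,\kappa,\alpha$.

### 5.1. Sparse Rewards

**Theorem 1.** *Suppose $\mathbb E\|r\|_2^2\le s$. If*

$$
n\ge c\,\Gamma\left(\Lambda^3\frac{s}{\varepsilon^2}+\Lambda^5\frac K\varepsilon\right),
$$

*then $\Delta(\hat\pi)\le\varepsilon$ with probability at least $1-\delta$.*

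Since $\|r\|_2^2\le\|r\|_1$, this gives the rate of [6] with an ERM oracle. Sparsity is needed only on average.

### 5.2. Small Error Rates

**Theorem 2.** *In classification, suppose $\pi^\star$ has error rate at most $\nu$. If*

$$
n\ge c\,\Gamma\left(\Lambda^3\frac{\nu}{\varepsilon^2}+\Lambda^5\frac K\varepsilon\right),
$$

*then $\Delta(\hat\pi)\le\varepsilon$ with probability at least $1-\delta$.*

Thus, once $\varepsilon\le\nu/K$, bandit feedback costs only logarithmic factors relative to the minimax rate for labeled data.

### 5.3. Diameter Conditions

The following is the condition of Mammen and Tsybakov [14, 19], imposed only within $\Pi$. It does not require $\pi^\star$ to be the Bayes classifier.

**Condition 3.** *For some $\kappa\ge1$ and $\alpha\in[0,1]$, every $\pi\in\Pi$ has $D(\pi,\pi^\star)\le\kappa\Delta(\pi)^\alpha$.*

**Theorem 4.** *Suppose Condition 3 holds. If*

$$
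n\ge c\,\Gamma\left(\Lambda^3\kappa\varepsilon^{\alpha-2}+\Lambda^5\frac K\varepsilon\right),
$$

*then $\Delta(\hat\pi)\le\varepsilon$ with probability at least $1-\delta$.*

For comparison, consider classification and omit $\Gamma$ and logarithmic factors. The better of [6] and uniform exploration gives $\min\{\varepsilon^{-2}+K/\varepsilon,\ K\kappa\varepsilon^{\alpha-2}\}$. For $\kappa=1$, $\alpha=1/2$ and $K=\varepsilon^{-1/2}$, this is of order $\varepsilon^{-2}$, while Theorem 4 gives $\varepsilon^{-3/2}$. For $\alpha=1$, the product $\kappa K/\varepsilon$ becomes the sum $(\kappa+K)/\varepsilon$.

### 5.4. An Example: Finite Instance Spaces

Let $\mathcal X=\{0,1,\dots,d\}$, and let $\Pi$ contain all policies with $\pi(0)=1$. This class has Natarajan dimension $d$. Standard constructions show that neither term in our bounds can be improved by more than logarithmic factors.

**Theorem 5.** *Let $\varepsilon\le1/16$. Suppose a learner, possibly improper, guarantees $\mathbb E\Delta(\hat\pi)\le\varepsilon$ after $n$ rounds for every classification problem in a family $\mathcal P$.*

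1. *If $\mathcal P$ is defined by Condition 3 with $\kappa=2$ and a given $\alpha$, then $n\gtrsim d(\varepsilon^{\alpha-2}+K/\varepsilon)$.*
2. *If $\mathcal P$ consists of the problems with best error rate at most $\nu\in[16\varepsilon,1]$, then $n\gtrsim d(\nu/\varepsilon^2+K/\varepsilon)$.*

Theorems 2 and 4 with $\delta=\varepsilon$ give expected excess error at most $2\varepsilon$, so they match these bounds up to logarithmic factors. The proof is in Appendix B.

## 6. General Theorems

### 6.1. Uniform Deviations

We use Theorem 6 of Maurer and Pontil [16], in the following form. Let $\mathcal H$ be a class of $[0,1]$-valued functions with at most $M$ distinct restrictions to any $2k$ points, where $k\ge16$. Let $P_k$ be the empirical measure of $k$ independent draws from $P$, and let $V_k(h)$ be the unbiased sample variance. With probability at least $1-\delta'$, all $h\in\mathcal H$ satisfy

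$$
Ph-P_kh\le\sqrt{18V_k(h)u/k}+15u/(k-1),\qquad u=\ln(10M/\delta').\tag{2}
$$

**Lemma 6.** *There is a universal $c_0\ge1$ with the following property. Let $\mathcal F$ be a class of $[-B,B]$-valued functions with at most $M$ restrictions to any $2k$ points, where $k\ge16$, and let $u>0$. With probability at least $1-40Me^{-u}$, every $f\in\mathcal F$ satisfies:*

*(a) $|P_kf-Pf|\le c_0\big(\sqrt{Pf^2\,u/k}+Bu/k\big)$.*

*(b) If $f\ge0$ and $\zeta\in(0,1]$, then each of $P_kf$ and $Pf$ is at most $1+\zeta$ times the other, plus $c_0Bu/(\zeta k)$.*

### 6.2. Specification of the Parameters

Assume $n\ge64\Lambda^3$, and set

$$
m=\Big\lfloor\frac n{4\Lambda^3}\Big\rfloor,\qquad m'=\Big\lfloor\frac n{2\Lambda}\Big\rfloor,\qquad \xi=\frac1{4\Lambda},\qquad \tau=\frac{112c_0K\Lambda^3\Gamma}{m}.
$$

Then $m'\ge m\ge16$, and the algorithm uses $\Lambda^2(\Lambda+1)m+\Lambda m'\le n$ rounds. Also,

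$$
2\Lambda/n<\tau\lesssim K\Lambda^6\Gamma/n.\tag{3}
$$

### 6.3. General Analysis of Algorithm 1

The next three results hold on a single event $E$ of probability at least $1-\delta$, defined in Appendix A.

**Lemma 7.** *On $E$, the output $v$ of every call $\mathrm{Committee}(\mathcal U,b)$ satisfies*

$$
\mu\Big(\sum_a v(\cdot,a)\Big)\le4K\Lambda\,\mu(\mathcal U),
$$

$$
\mu(e_\pi w(v))\le\frac{6D(\pi,b)}K+6\tau\quad\text{for all }\pi\in\Pi.
$$

**Theorem 8.** *On $E$, in every phase, the policy $p$ of Step 4 satisfies*

$$
\mathbb EW_\pi^2\le171\Lambda^2\big(D(\pi,b)+K\tau\big)\quad\text{for all }\pi\in\Pi.
$$

*Here $b$ is the policy at the start of the phase, and the expectation is over one new round.*

Theorem 8 requires no condition on the noise. To state its consequence for learning, define

$$
\rho(\varepsilon)=\sup_{\pi\in\Pi}\frac{D(\pi,\pi^\star)}{\max\{\Delta(\pi),\varepsilon\}^2}.
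$$

This quantity governs the standard localized bound for ERM on fully observed data, which is of order $\Gamma(\rho(\varepsilon)+1/\varepsilon)$.

**Theorem 9.** *On $E$, Algorithm 1 has $\Delta(\hat\pi)\le\varepsilon$ for every $\varepsilon\in(0,1)$ such that*

$$
n\ge c\,\Gamma\big(\Lambda^3\rho(\varepsilon)+\Lambda^5K/\varepsilon\big).\tag{4}
$$

*The algorithm always makes at most $n$ oracle calls. Apart from these calls and evaluations of the returned policies, it uses a number of arithmetic operations polynomial in $n$ and $K$.*

## 7. Derivations of the Explicit Results

For $c\ge64$, the conditions on $n$ in Section 5 imply $n\ge64\Lambda^3$. By Theorem 9, it remains only to bound $\rho(\varepsilon)$.

If $\mathbb E\|r\|_2^2\le s$, then $D\le s$, so $\rho(\varepsilon)\le s/\varepsilon^2$. This gives Theorem 1.

In classification, two policies can disagree only where at least one errs. Hence $D(\pi,\pi^\star)\le2\nu+\Delta(\pi)$, and $\rho(\varepsilon)\le2\nu/\varepsilon^2+1/\varepsilon$. The last term is absorbed by $K/\varepsilon$, which gives Theorem 2.

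Under Condition 3, $\rho(\varepsilon)\le\sup_\pi\kappa\max\{\Delta(\pi),\varepsilon\}^{\alpha-2}\le\kappa\varepsilon^{\alpha-2}$. This gives Theorem 4.

## Appendix A. Main Proofs

**Proof of Lemma 6.** Apply (2) to the functions $(1\pm f/B)/2$, $f^2/B^2$ and $1-f^2/B^2$, for $f\in\mathcal F$. These have at most $4M$ restrictions, so we take $\delta'=40Me^{-u}$. The sample variance is unchanged by shifts and changes of sign, and $V_k(h)\le2P_kh^2$. Using also $f^4\le B^2f^2$, we obtain

$$
|P_kf-Pf|\lesssim\sqrt{P_kf^2\,u/k}+Bu/k,
$$

$$
P_kf^2-Pf^2\lesssim\sqrt{P_kf^2\,B^2u/k}+B^2u/k.
$$

The second inequality implies $P_kf^2\lesssim Pf^2+B^2u/k$. Substituting this in the first gives (a).

If $f\ge0$, then $Pf^2\le B\,Pf$. So (a) and the inequality of arithmetic and geometric means give $|P_kf-Pf|\le(\zeta/2)Pf+O(Bu/(\zeta k))$. Since $(1-\zeta/2)^{-1}\le1+\zeta$, part (b) follows after enlarging $c_0$. ∎

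**The event $E$.** Conditionally on the preceding rounds, each batch is an i.i.d. sample, and the current $b$, $\mathcal U$, $v$ and $p$ are fixed. We apply Lemma 6 conditionally to each of the three kinds of batch.

*Price batches.* Use the functions $Kr(A)^2\bar e_\pi(X)$, with $B=K$, $M=G$, $u=\Gamma$ and $\zeta=1$. Since $c_0K\Gamma/m\le\tau$, with probability at least $1-40Ge^{-\Gamma}$, all $\pi\in\Pi$ have

$$
\mu(\bar e_\pi)\le2\hat\mu_0(\bar e_\pi)+\tau,\qquad \hat\mu_0(\bar e_\pi)\le2\mu(\bar e_\pi)+\tau.
$$

As $\mu(\bar e_\pi)\le D(\pi,b)$, it follows that

$$
\frac{\mu(\bar e_\pi)}{2K}\le\varphi(\pi)\le\frac{2D(\pi,b)}K+2\tau.\tag{5}
$$

*Greedy batches.* Within one call to the subroutine, let $v^{(j)}$ be the value of $v$ after batch $j$, with $v^{(0)}=0$. For a finite multiset $\mathcal A$ of policies, write $e_{\mathcal A}=\sum_{\pi\in\mathcal A}e_\pi$. For batch $j$ and each $k\ge1$, consider the functions

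$$
f=\ell\big(v^{(j-1)}+e_{\mathcal A}\big)-\ell\big(v^{(j-1)}+e_{\mathcal A}+e_{\mathcal B}\big),\qquad|\mathcal A|+|\mathcal B|=k.\tag{6}
$$

The corresponding functions $Kr(A)^2f(X,A)$ take values in $[0,K\Lambda]$. They have at most $(k+1)G^k\le(2G)^k$ restrictions to any $2m$ points. Apply Lemma 6(b) with $u=k\Gamma$ and $\zeta=\xi$, and let $\beta=\xi/7$. Our choice of $\tau$ gives $c_0K\Lambda k\Gamma/(\xi m)=\beta\tau k$. Thus, for all $k$ and all $f$ as in (6),

$$
\hat\mu_j(f)\le(1+\xi)\mu(f)+\beta\tau k,\qquad \mu(f)\le(1+\xi)\hat\mu_j(f)+\beta\tau k,\tag{7}
$$

except with probability at most $\sum_{k\ge1}40(2Ge^{-\Gamma})^k\le160Ge^{-\Gamma}$.

*Estimation batches.* In Step 5, let $\hat W_\pi$ be the average of $W_\pi$ over the $m'$ rounds. Since $|W_\pi|\le3K$, Lemma 6(a) shows that with probability at least $1-40Ge^{-\Gamma}$, all $\pi\in\Pi$ have

$$
\big|\hat W_\pi-(R(\pi)-R(b))\big|\le c_0\left(\sqrt{\frac{\Gamma\,\mathbb EW_\pi^2}{m'}}+\frac{3K\Gamma}{m'}\right).\tag{8}
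$$

Let $E$ be the event that (5), (7) and (8) hold for all the respective batches. There are $\Lambda^2(\Lambda+1)+\Lambda\le3\Lambda^3$ batches. So $E$ fails with probability at most $480\Lambda^3Ge^{-\Gamma}=\delta$.

**Proof of Lemma 7.** Fix a call to the subroutine. Let $\mathcal A_j$ be the multiset of policies added during batch $j$, and define

$$
t_j=(1+\xi)^{3j},\qquad S_j=\sum_{\pi\in\mathcal A_j}\varphi(\pi),\qquad g_j=\ell(v^{(j-1)})-\ell(v^{(j)}).
$$

Note that $S_j\ge\tau|\mathcal A_j|$.

Since $e_\pi$ is $\{0,1\}$-valued, adding $\pi$ decreases $\hat\mu_j(\ell(v))$ by exactly $\hat\mu_j(e_\pi w(v))$, which exceeds $t_j\varphi(\pi)$. Sum over the batch, and apply (7) with $\mathcal A=\emptyset$ and $\mathcal B=\mathcal A_j$. This gives

$$
t_jS_j\le\hat\mu_j(g_j)\le(1+\xi)\mu(g_j)+\beta S_j,\tag{9}
$$

which is also trivially true if $\mathcal A_j$ is empty. For $j=1$, we have $g_1\le\Lambda\mathbb 1_{\mathcal U}$ and $t_1-\beta\ge1+\xi$. Hence

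$$
S_1\le\Lambda\mu(\mathcal U).\tag{10}
$$

Now let $j\ge2$. The main step is to evaluate $g_j$ on the *previous* batch. The function $g_j$ is of the form (6) for batch $j-1$, with $\mathcal A=\mathcal A_{j-1}$ and $\mathcal B=\mathcal A_j$. Since (7) holds for all multisets together,

$$
\mu(g_j)\le(1+\xi)\hat\mu_{j-1}(g_j)+\beta(S_{j-1}+S_j).
$$

Because $w$ is nonincreasing, $g_j\le w(v^{(j-1)})e_{\mathcal A_j}$ pointwise. The loop for batch $j-1$ stopped at $v^{(j-1)}$, so

$$
\hat\mu_{j-1}(g_j)\le\sum_{\pi\in\mathcal A_j}\hat\mu_{j-1}\big(e_\pi w(v^{(j-1)})\big)\le t_{j-1}S_j.
$$

Substituting the last two displays in (9), and using $1+\xi\le2$, we get

$$
t_jS_j\le(1+\xi)^2t_{j-1}S_j+2\beta S_{j-1}+3\beta S_j.
$$

Also, $t_j-(1+\xi)^2t_{j-1}\ge\xi=7\beta$. Therefore $4\beta S_j\le2\beta S_{j-1}$, that is,

$$
S_j\le S_{j-1}/2.\tag{11}
$$

By (10) and (11), $\sum_jS_j\le2\Lambda\mu(\mathcal U)$. The lower bound in (5) then gives

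$$
\mu\Big(\sum_av(\cdot,a)\Big)=\sum_j\sum_{\pi\in\mathcal A_j}\mu(\bar e_\pi)\le2K\sum_jS_j\le4K\Lambda\mu(\mathcal U).
$$

This is the first claim.

For the second claim, (10), (11) and (3) imply $S_\Lambda\le2^{1-\Lambda}\Lambda K\le2\Lambda/n<\tau$. Every price is at least $\tau$, so $\mathcal A_\Lambda$ is empty and $v=v^{(\Lambda-1)}$. Apply (7) to batch $\Lambda$, with $\mathcal A=\emptyset$ and $\mathcal B=\{\pi\}$. Together with the stopping condition, this yields

$$
\mu(e_\pi w(v))\le(1+\xi)t_\Lambda\varphi(\pi)+\beta\tau\le\big((1+\xi)^{4\Lambda}+\beta\big)\varphi(\pi)\le3\varphi(\pi).
$$

The upper bound in (5) completes the proof. ∎

**Proof of Theorem 8.** Fix a phase. By the first claim of Lemma 7 and Markov's inequality, $\mu(\mathcal U_{i+1})\le\mu(\mathcal U_i)/2$. Hence

$$
\mu(\mathcal U_{\Lambda+1})\le K2^{-\Lambda}\le1/n\le\tau.
$$

Fix $\pi\in\Pi$, and write $D=D(\pi,b)$ and $h(x,a)=\mathbb 1\{\pi(x)=a\ne b(x)\}$. Since $p(x,b(x))\ge1/3$, (1) implies

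$$
\mathbb EW_\pi^2\le\mu(h/p)+3D.
$$

We bound $\mu(h/p)$ one region at a time. For $x\in\mathcal U_i\setminus\mathcal U_{i+1}$ and $a\ne b(x)$,

$$
\frac1{p(x,a)}\le\frac{24K\Lambda}{v_i(x,a)+1}\le24K\Lambda\Big(w(v_i(x,a))+\frac1K\Big).
$$

On $\mathcal U_i$, the function $h$ equals the function $e_\pi$ of the $i$th call. Moreover $\mu(h)\le D$. So the second claim of Lemma 7 gives

$$
\mu\big(\mathbb 1_{\mathcal U_i\setminus\mathcal U_{i+1}}h/p\big)\le24K\Lambda\Big(\frac{7D}K+6\tau\Big)\le168\Lambda(D+K\tau).
$$

On $\mathcal U_{\Lambda+1}$ we use $1/p\le3K$, so this region contributes at most $3K\tau$. Summing over the regions,

$$
\mathbb EW_\pi^2\le168\Lambda^2(D+K\tau)+3K\tau+3D\le171\Lambda^2(D+K\tau).\qquad∎
$$

**Proof of Theorem 9.** Consider a phase that starts from $b$ and ends with $b'$. Combining (8), Theorem 8, (3) and $m'\ge n/(4\Lambda)$, every $\pi\in\Pi$ has

$$
\big|\hat W_\pi-(R(\pi)-R(b))\big|\lesssim\sqrt{\frac{\Lambda^3\Gamma\,D(\pi,b)}{n}}+\frac{K\Lambda^5\Gamma}n.
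$$

The policy $b'$ maximizes $\hat W_\pi$, since the term of $\hat W_\pi$ involving $b$ does not depend on $\pi$. Applying the display to $\pi^\star$ and to $b'$, we find

$$
\Delta(b')\lesssim\sqrt{\frac{\Lambda^3\Gamma}n}\Big(\sqrt{D(\pi^\star,b)}+\sqrt{D(b',b)}\Big)+\frac{K\Lambda^5\Gamma}n.
$$

By definition, $\sqrt{D(\pi,\pi^\star)}\le\sqrt{\rho(\varepsilon)}\,(\Delta(\pi)+\varepsilon)$ for all $\pi\in\Pi$. The triangle inequality for $D$ therefore bounds the expression in parentheses by $\sqrt{\rho(\varepsilon)}\,(\Delta(b')+2\Delta(b)+3\varepsilon)$. If (4) holds with a sufficiently large universal $c$, we conclude that

$$
\Delta(b')\le\frac{\Delta(b')+2\Delta(b)+3\varepsilon}{20}+\frac{\varepsilon}{20}.
$$

In particular, $\Delta(b')\le\Delta(b)/2+\varepsilon/4$.

Initially $\Delta(b)\le1$. After $\Lambda$ phases, $\Delta(\hat\pi)\le2^{-\Lambda}+\varepsilon/2$. Finally, (4) implies $2^{-\Lambda}\le1/(Kn)\le\varepsilon/2$. The computational claims are proved in Appendix C. ∎

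## Appendix B. Proof of Theorem 5

In both constructions, the point $0$ has probability $1-q$ and label $1$. Each of the points $1,\dots,d$ has probability $q/d$. The Bayes classifier belongs to $\Pi$, so an improper learner cannot have negative excess error.

*The term $dK/\varepsilon$.* Suppose $K\ge4$ and let $q=4\varepsilon$. Give the points deterministic labels $y_1,\dots,y_d$, drawn independently and uniformly from $[K]$. The best error rate is zero and $D(\pi,\pi^\star)=\Delta(\pi)$. So these problems belong to both families.

Fix $i$, and condition on the instances, the learner's randomness, and all labels other than $y_i$. Let $T_i$ be the number of occurrences of $i$. Consider the run in which every guess at $i$ is declared wrong. It uses at most $T_i+1$ labels at $i$, counting its final prediction. If $y_i$ is none of these, the true run is identical and its final prediction at $i$ is wrong. Hence

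$$
\mathbb P(\hat\pi(i)=y_i)\le\frac{nq/d+1}{K}.
$$

If $n\le dK/(4q)$, this is at most $1/2$, and the average excess error is at least $q/2>\varepsilon$. Thus $n>dK/(16\varepsilon)$.

*The noise-dependent term.* Let $q\in[16\varepsilon,1]$ and $\gamma=8\varepsilon/q\le1/2$. For $y\in\{1,2\}^d$, let the label at $i$ equal $y_i$ with probability $(1+\gamma)/2$, and $3-y_i$ otherwise. We may reveal all labels to the learner, since this only helps it.

If $y$ and $y'$ differ in one coordinate, the Kullback–Leibler divergence between the two samples is

$$
n\,\frac qd\,\gamma\ln\frac{1+\gamma}{1-\gamma}\le\frac{4nq\gamma^2}{d}.
$$

For $n\le d/(8q\gamma^2)$, Pinsker's inequality bounds their total variation distance by $1/2$. Averaged over $y$, each coordinate is then predicted incorrectly with probability at least $1/4$. Each such error costs at least $q\gamma/d$, so the average excess error is at least $q\gamma/4>\varepsilon$. Thus $n>dq/(512\varepsilon^2)$.

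For part 2, take $q=\nu$; the best error rate is then at most $\nu$. For part 1, take $q=(16\varepsilon)^\alpha$, so that $\gamma=(16\varepsilon)^{1-\alpha}/2$. Every $\pi\in\Pi$ has

$$
D(\pi,\pi^\star)\le\min\{q,\Delta(\pi)/\gamma\}\le q^{1-\alpha}(\Delta(\pi)/\gamma)^\alpha\le2\Delta(\pi)^\alpha,
$$

so Condition 3 holds.

When $K<4$, the second construction already gives $n\gtrsim dK/\varepsilon$, since $q\ge16\varepsilon$. The larger of two lower bounds is at least half their sum, which proves the theorem. ∎

## Appendix C. Computationally Efficient Updates

To test the loop condition, it suffices to maximize

$$
\hat\mu_j(e_\pi w(v))-t_j\hat\mu_0(\bar e_\pi)/K
$$

over $\pi\in\Pi$, and compare the maximum with $t_j\tau$. The first term is a nonnegative combination of the indicators $\mathbb 1\{\pi(X_t)=A_t\}$. For the second, note that

$$
-\bar e_\pi(x)=\mathbb 1_{\mathcal U}(x)\big(\mathbb 1\{\pi(x)=b(x)\}-1\big).
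$$

Up to an additive constant, it is therefore a nonnegative combination of the indicators $\mathbb 1\{\pi(X_t)=b(X_t)\}$. So the test is one oracle call on at most $2m$ examples. Step 5 is also one oracle call.

Each iteration of the loop decreases $\hat\mu_j(\ell(v))\in[0,K\Lambda]$ by more than $\tau$. Hence a batch needs at most $1+K\Lambda/\tau\le m$ calls, whether or not $E$ occurs. Including one call for the initial $b$, the total is at most $\Lambda^3m+\Lambda+1\le n$.

The functions $v_i$ and the regions $\mathcal U_i$ are represented by the list of returned policies. At any $x$, they can be computed in order of $i$ by evaluating these at most $n$ policies. The same holds for $p$. All remaining work is polynomial in $n$ and $K$.

## Appendix D. Remarks on the Scope of the Results

We have not tried to optimize the powers of $\Lambda$. The method of [7] has no such factor in its $\varepsilon^{-2}$ term, and we do not know whether ours can be removed while keeping the dependence on $K$ linear.

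The optimality in Theorem 5 is minimax over classes of a given dimension. For a particular class, the term $dK/\varepsilon$ may be improvable; see [10] for the realizable case.

Finally, our guarantees concern the returned policy rather than the reward collected while learning, and efficiency is measured relative to an ERM oracle, which for many classes is itself hard to implement.
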